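\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\av[1]{\langle #1\rangle}

\title{Effective temperatures in tilted periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ratio $\Theta$ of diffusion coefficient to differential mobility is
studied for Brownian motion in a tilted periodic potential. Its exact range
is found for every tilt. The conjecture of Sasaki and Amari that
$\Theta\ge1$ for symmetric potentials is shown to fail at every nonzero
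tilt, and their conjecture on asymmetric potentials is also disproved. For
sinusoidal potentials the inequality is proved for all amplitudes and all
tilts.
\end{abstract}

\maketitle

\section{Introduction}

Hayashi and Sasa \cite{HS1} assigned an effective temperature to the
diffusion
\begin{equation}\label{eq:sde}
  dX_t=\bigl(f-V'(X_t)\bigr)\,dt+\sqrt2\,dW_t ,
\end{equation}
where $V$ is a smooth potential of period $1$ and $f$ is a constant tilt.
It is the quotient
\begin{equation}\label{eq:Theta}
  \Theta(V,f)=\frac{D}{\mu},\qquad
  D=\lim_{t\to\infty}\frac{\operatorname{Var}X_t}{2t},\qquad
  \mu=\frac{\partial v}{\partial f},\qquad
  v=\lim_{t\to\infty}\frac{\mathbb E X_t}{t}.
\end{equation}
They showed that $\Theta$ acts as the temperature of the motion on large
scales. Our units make the temperature of the bath equal to $1$. In physical
units $f=FL/k_BT$, for a force $F$ and a period $L$, and
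$\Theta=D/(\mu k_BT)$. Einstein's relation says that $\Theta(V,0)=1$.

For a sinusoidal potential Hayashi and Sasa found numerically that
$\Theta>1$ when $f>0$. Sasaki and Amari \cite{SA} discovered that this can
fail for a potential with no reflection symmetry. In 2005 they made two
conjectures \cite[Sec.~4]{SA}. Here \emph{symmetric} means even after a
translation.

\begin{conj}[Sasaki and Amari]\label{conj:1}
If $V$ is symmetric, then $\Theta(V,f)\ge1$ for all $f$.
\end{conj}

\begin{conj}[Sasaki and Amari]\label{conj:2}
Suppose that $V$ is not symmetric and has a single minimum and a single
maximum in each period. Let $w$ be the distance from a minimum to the next
maximum on its right. Then $\{f:\Theta(V,f)<1\}$ is an interval $(0,f_0)$ if
$w>1/2$, and an interval $(f_0,0)$ if $w<1/2$.
\end{conj}

They confirmed Conjecture~\ref{conj:1} in the limits of small tilt, large
tilt and small amplitude. They also tested it on $5\times10^5$ random
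examples without finding an exception \cite[Sec.~5]{SA}.

Some general inequalities are known. Hayashi and Sasa \cite{HS2} proved
$D\ge\mu^2$, and Dechant and Sasa \cite{DS} extended this to many other
diffusions. It gives $\Theta\ge\mu$, which says little when the wells of $V$
are deep. The thermodynamic uncertainty relation $D\ge v/f$ \cite{BS,GHPE}
gives a lower bound for $\Theta$ of order $1/f$, see Remark~\ref{rem:TUR}.
For the response of stationary averages, bounds which depend only on the
driving force were found by Owen, Gingrich and Horowitz \cite{OGH} for jump
processes, and by Gao, Chun and Horowitz \cite{GCH} for one-dimensional
diffusions. We know of no earlier proof or disproof of either conjecture,
and of no proof of the inequality for sinusoids.

Our aim is to settle both conjectures and to find the inequality which is
true in general. We prove that for $f>0$
\begin{equation}\label{eq:intro}
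  \Phi(f)<\Theta(V,f)<\frac{1+e^f}{2},
\end{equation}
and that every number between these bounds occurs. The function $\Phi$
equals $(1+e^{-f})/2$ up to $f=\log3$. There it changes form, and it is
asymptotic to $\sqrt{2/f}$ for large $f$.

Both conjectures are false. Conjecture~\ref{conj:1} fails at every nonzero
tilt. For large $f$, a symmetric potential with a single well can even come
within a factor $O(\sqrt{\log f})$ of the lower bound in \eqref{eq:intro}.
On the other hand the observation of Hayashi and Sasa is correct: we prove
$\Theta>1$ at every nonzero tilt for a class of potentials which contains
all nonconstant sinusoids.

Section~\ref{sec:drift} recalls the formulas for $v$, $\mu$ and $D$, and
writes $\Theta$ as a quotient of two averages of one periodic function. In
Section~\ref{sec:wells} we pass to a limit in which this function is a step
function. The bounds \eqref{eq:intro} are proved in
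Section~\ref{sec:range}, see Theorem~\ref{thm:range}. The counterexamples
are in Section~\ref{sec:symmetric}, see Theorems~\ref{thm:everytilt} and
\ref{thm:singlewell} and Corollary~\ref{cor:conj2}. Sinusoidal potentials
are treated in Section~\ref{sec:sine}, see Theorem~\ref{thm:sine}.
Section~\ref{sec:open} lists questions which remain.

We write $\av g=\int_0^1g(x)\,dx$, and $\|x\|$ for the distance from $x$ to
$\ZZ$. Periodic always means of period $1$.

\section{Drift, mobility and diffusion}
\label{sec:drift}

In this section we collect the formulas on which the proofs rest. Replacing
$X_t$ by $-X_t$ in \eqref{eq:sde} gives
\begin{equation}\label{eq:reflect}
  \Theta(V,-f)=\Theta(\check V,f),\qquad \check V(x)=V(-x).
\end{equation}
So we assume that $f>0$ unless we say otherwise.

\begin{defn}\label{defn:AB}
For a bounded measurable periodic function $V$, let $U(x)=V(x)-fx$ and
\[
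  A(x)=\int_x^\infty e^{U(z)}\,dz,\qquad
  B(x)=\int_{-\infty}^x e^{-U(y)}\,dy .
\]
Put $I_+=e^UB$ and $I_-=e^{-U}A$. The \emph{profile} of $V$ is
$P=AB=I_+I_-$.
\end{defn}

Since $A(x+1)=e^{-f}A(x)$ and $B(x+1)=e^fB(x)$, the positive functions
$I_+$, $I_-$ and $P$ are periodic. They satisfy
\begin{equation}\label{eq:basic}
  P'=I_--I_+,\qquad \av{I_-/P}=\av{B'/B}=f .
\end{equation}
The first identity is \cite[(A.14)]{SA}. It implies that
$\av{I_+}=\av{I_-}$ and $\av{PI_+}=\av{PI_-}$.

The formulas below are due to Stratonovich for $v$, to Hayashi and Sasa
\cite{HS1} for $\mu$, and to Reimann et al.\ \cite{R} for $D$. A derivation
of the last one by homogenization is in \cite[Appendix~B]{P}. The functions
called $I_\pm$ in \cite{HS1,SA} are $1-e^{-f}$ times ours.

\begin{prop}\cite[(5)--(7)]{SA}\label{prop:formulas}
For smooth $V$ we have
\[
  v=\frac1{\av{I_\pm}},\qquad
  \mu=\frac{\av P}{\av{I_\pm}^2},\qquad
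  D=\frac{\av{PI_\pm}}{\av{I_\pm}^3}.
\]
\end{prop}

Therefore
\begin{equation}\label{eq:quotient}
  \Theta(V,f)=\frac{\av{PI_\pm}}{\av P\av{I_\pm}} .
\end{equation}
We take \eqref{eq:quotient} as the definition of $\Theta$ when $V$ is only
bounded and measurable. The next lemma lets us return to smooth potentials.
Its proof uses the elementary inequality
\begin{equation}\label{eq:dist}
  \|x-y\|\le\|x+y\|,\qquad 0\le x,y\le 1/2,
\end{equation}
which is strict for $0<x,y<1/2$.

\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item If $V_n\to V$ almost everywhere and the $V_n$ are uniformly bounded,
then $\Theta(V_n,f)\to\Theta(V,f)$.
\item If $V$ is piecewise continuous, there are trigonometric polynomials
$V_n$ with $\Theta(V_n,f)\to\Theta(V,f)$. If $V$ is even, so is $V_n$. If
moreover $V$ is nondecreasing and nonconstant on $(0,1/2)$, then $V_n'>0$ on
$(0,1/2)$.
\end{enumerate}
\end{lem}

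\begin{proof}
Part (1) is dominated convergence. For (2), let $V_n$ be the convolution of
$V$ on $\RR/\ZZ$ with $K_n(x)=c_n\cos^{2n}\pi x$, where $n\ge1$ and
$\av{K_n}=1$. Then (1) applies, and evenness is preserved. Under the last
hypothesis
\[
  V_n'(x)=\int_{(0,1/2)}\bigl(K_n(x-y)-K_n(x+y)\bigr)\,dV(y).
\]
This is positive for $0<x<1/2$ by \eqref{eq:dist}, because $K_n(x)$ is a
strictly decreasing function of $\|x\|$.
\end{proof}

\section{Wells, barriers and step profiles}
\label{sec:wells}

In this section the measures $e^V\,dx$ and $e^{-V}\,dx$ are allowed to
concentrate at finitely many points of each period. This is the familiar
passage from a diffusion to a hopping process. For one well and small tilt
it appears in \cite[Sec.~5.1]{SA}, and limits with few states are used in
\cite{OGH} to saturate response bounds.

\begin{defn}\label{defn:landscape}
A \emph{landscape} is a pair $(a,b)$ of nonzero periodic positive measures
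on $\RR$, whose supports are disjoint and finite modulo $\ZZ$. The atoms of
$a$ are the \emph{barriers}, and the atoms of $b$ are the \emph{wells}. The
\emph{profile} of $(a,b)$ is the periodic step function $Q=AB$, where
\[
  A(x)=\int_{(x,\infty)}e^{-fz}\,a(dz),\qquad
  B(x)=\int_{(-\infty,x]}e^{fy}\,b(dy).
\]
We put
\begin{equation}\label{eq:stepTheta}
  \Theta(a,b,f)=\frac1{\av Q}\cdot
  \frac{\sum_x\bigl(Q(x+)^2-Q(x-)^2\bigr)/2}
       {\sum_x\bigl(Q(x+)-Q(x-)\bigr)},
\end{equation}
where the sums are over the wells $x$ in one period.
\end{defn}

The profile jumps up at each well and down at each barrier.

\begin{prop}\label{prop:limit}
For every landscape $(a,b)$ there are trigonometric polynomials $V_n$ with
$\Theta(V_n,f)\to\Theta(a,b,f)$. If $a$ and $b$ are even, the $V_n$ may be
taken to be even.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smooth} it is enough to find step functions $V_n$. For
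large $n$, let $V_n=\log(n^2a\{z\})$ on the interval of length $1/n$
centered at each barrier $z$. Let $V_n=-\log(n^2b\{y\})$ on the interval of
length $1/n$ centered at each well $y$, and let $V_n=0$ elsewhere. This
function is even if $a$ and $b$ are even.

Let $nA_n$ and $nB_n$ be the functions which Definition~\ref{defn:AB}
attaches to $V_n$. Then $A_n\to A$ and $B_n\to B$ away from the atoms. These
functions are monotone, so they are uniformly bounded on bounded intervals.
By \eqref{eq:quotient},
\[
  \Theta(V_n,f)
  =\frac{\int A_n^2B_n\,dB_n}{\int A_nB_n\,dx\cdot\int A_n\,dB_n},
\]
where we integrate over a period whose endpoints are not atoms. Clearly
$\int A_nB_n\,dx\to\av Q$.

Around the wells choose disjoint closed intervals which contain no barrier.
Let $J$ be the interval around the well $x$. On $J$ the function $A$ is
constant, so $A_n\to A$ uniformly by monotonicity. Hence
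\[
  \int_JA_n\,dB_n\to Q(x+)-Q(x-),\qquad
  \int_JA_n^2B_n\,dB_n\to\frac{Q(x+)^2-Q(x-)^2}2 .
\]
On each remaining interval $B$ is constant. There the increment of $B_n$
tends to $0$, and so do both integrals.
\end{proof}

A profile is subject to only one constraint.

\begin{prop}\label{prop:realize}
Let $Q$ be a positive, right continuous, periodic step function. Suppose
that the product of $Q(x+)/Q(x-)$ over its upward jumps in one period is
$e^f$. Then $Q$ is the profile of a landscape.
\end{prop}

\begin{proof}
Let $B$ be a positive right continuous step function which jumps exactly at
the upward jumps of $Q$, and by the same factors. Let $A=Q/B$. Then $B$ is
nondecreasing, $A$ is nonincreasing, and they have no common jump. Also
$B(x+1)=e^fB(x)$ and $A(x+1)=e^{-f}A(x)$, so that $B(-\infty)=A(\infty)=0$.
Take $a=-e^{fx}\,dA$ and $b=e^{-fx}\,dB$.
\end{proof}

\section{The range of the effective temperature}
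\label{sec:range}

In this section we determine all values of $\Theta$ at a given tilt.

\begin{defn}\label{defn:Phi}
For $0<f\le\log3$ let $\Phi(f)=(1+e^{-f})/2$. For $f\ge\log3$ let
$\Phi(f)=2\rho$, where $\rho\in(0,1/3]$ is defined by
\begin{equation}\label{eq:rho}
  f=\log\frac1\rho+\frac{(1-\rho)(1-3\rho)}{2\rho^2}.
\end{equation}
\end{defn}

The right side of \eqref{eq:rho} decreases strictly from $\infty$ to $\log3$
on $(0,1/3]$, so $\rho$ exists and is unique. Both formulas give
$\Phi(\log3)=2/3$. Note that $\rho\ge e^{-f}$, and that
$\Phi(f)\sim\sqrt{2/f}$ as $f\to\infty$.

\begin{thm}\label{thm:range}
Let $f>0$. As $V$ runs over the smooth periodic potentials, the set of
values of $\Theta(V,f)$ is the open interval
\[
  \left(\Phi(f),\ \frac{1+e^f}2\right).
\]
\end{thm}

Both bounds come from the following lemma. Let $m=\min P$ and $M=\max P$.

\begin{lem}\label{lem:key}
We have $M/m\le e^f$. Let $\varphi$ be continuous on $[m,M]$, and let
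$\kappa$ be a constant such that $s\varphi(s)\ge\kappa$ on $[m,M]$. Then for
$m\le r\le M$,
\[
  \av{\varphi(P)I_-}\ge
  \kappa\left(f-\log\frac Mr\right)+\int_r^M\varphi(s)\,ds .
\]
The same holds after $P$ and $I_-$ are divided by a common positive
constant.
\end{lem}

\begin{proof}
We use only that $I_->0$, $I_->P'$ and $\av{I_-/P}=f$. These follow from
\eqref{eq:basic}, and they are unaffected by the division.

Choose $x_0\le x_1\le x_0+1$ with $P(x_0)=m$ and $P(x_1)=M$. For a
continuous $g\ge0$ on $[m,M]$,
\[
  \av{g(P)I_-}\ge\int_{x_0}^{x_1}g(P)P'\,dx=\int_m^Mg(s)\,ds .
\]
The choice $g(s)=1/s$ gives $f\ge\log(M/m)$. The choice
$g(s)=\varphi(s)-\kappa/s$ gives
$\av{\varphi(P)I_-}-\kappa f\ge\int_r^Mg(s)\,ds$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $P$ is constant then $\Theta=1$, which lies in the interval. So in
proving the bounds we may assume that $m<\av P<M$. Dividing $P$ and $I_-$ by
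a common constant does not change \eqref{eq:quotient}.

For the lower bound normalize $M=1$, so that $m\ge e^{-f}$. Let
$\theta=\Phi(f)$ and
\[
  \Gamma(r)=r(r-\theta)(f+\log r)+\int_r^1(s-\theta)\,ds .
\]
Then $\Gamma'(r)=(2r-\theta)(f+\log r)$. Thus $\Gamma$ is nondecreasing on
$[r_*,1]$, where $r_*=\max(e^{-f},\theta/2)$. If $f\le\log3$, then
$r_*=e^{-f}$ and $\theta$ is the midpoint of $[r_*,1]$, so
$\Gamma(r_*)=0$. If $f\ge\log3$, then $r_*=\rho$, and by \eqref{eq:rho}
\begin{equation}\label{eq:Gamma0}
  \Gamma(\rho)=-\rho^2(f+\log\rho)+\frac{(1-\rho)(1-3\rho)}2=0 .
\end{equation}
The minimum of $s(s-\theta)$ on $[m,1]$ is taken at $r=\max(m,\theta/2)$,
and $r\ge r_*$. Lemma~\ref{lem:key}, with $\varphi(s)=s-\theta$ and
$\kappa=r(r-\theta)$, gives
\[
  \av{(P-\theta)I_-}\ge\Gamma(r)\ge0 .
\]
Hence $\Theta\ge\theta/\av P>\theta$.

For the upper bound normalize $m=1$, so that $M\le e^f$. Let
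$\eta=(1+e^f)/2$. We claim that $\av{(\eta-P)I_-}\ge0$. This is clear if
$M\le\eta$. If $M>\eta$, the concave function $s(\eta-s)$ is positive at $1$
and negative at $M$, so its minimum on $[1,M]$ is taken at $M$. By
Lemma~\ref{lem:key} with $r=1$,
\[
  \av{(\eta-P)I_-}\ge M(\eta-M)(f-\log M)+\int_1^M(\eta-s)\,ds .
\]
As a function of $M\in[\eta,e^f]$, the right side has derivative
$(\eta-2M)(f-\log M)\le0$, and it vanishes at $M=e^f$. This proves the
claim. Hence $\Theta\le\eta/\av P<\eta$.

We now show that neither bound can be improved. By
Propositions~\ref{prop:limit} and \ref{prop:realize} we may work with step
profiles. First let $Q=1$ on $[0,y)$ and $Q=e^{-f}$ on $[y,1)$. Then
\eqref{eq:stepTheta} equals
\[
  \frac{1+e^{-f}}{2\bigl(y+(1-y)e^{-f}\bigr)} .
\]
This tends to $(1+e^f)/2$ as $y\to0$, and to $(1+e^{-f})/2$ as $y\to1$.

Only the lower bound for $f>\log3$ is left. Put $\lambda=f+\log\rho>0$. Let
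$Q=1$ on $[0,1-1/n)$. Cut $[1-1/n,1)$ into $2n+1$ intervals, and on them
give $Q$ the successive values
\[
  \rho,\quad \rho e^{\lambda/n},\quad \rho,\quad\dots,\quad
  \rho e^{\lambda/n},\quad \rho .
\]
The upward jump factors have product $e^\lambda/\rho=e^f$, as required. As
$n\to\infty$ we have $\av Q\to1$, and \eqref{eq:stepTheta} tends to
\[
  \frac{(1-\rho^2)/2+\rho^2\lambda}{1-\rho+\rho\lambda},
\]
which is $2\rho$ by \eqref{eq:Gamma0}.

Finally $\Theta$ is continuous along the segment joining any two smooth
potentials, by Lemma~\ref{lem:smooth}. So its set of values is an interval.
\end{proof}

\begin{remark}\label{rem:TUR}
The uncertainty relation $D\ge v/f$ is the Cauchy--Schwarz inequality
$\av{PI_-}\av{I_-/P}\ge\av{I_-}^2$. From
\[
  \frac{1-e^{-f}}{v}=\int_0^1\!\!\int_0^1e^{V(x+t)-V(x)-ft}\,dt\,dx
\]
one finds $\mu/v\le1/(1-e^{-f})$. Together these give
$\Theta\ge(1-e^{-f})/f$. By Theorem~\ref{thm:range} the true order of the
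infimum is $f^{-1/2}$ rather than $f^{-1}$.
\end{remark}

\section{Symmetric potentials and the two conjectures}
\label{sec:symmetric}

In this section we disprove Conjectures~\ref{conj:1} and \ref{conj:2}. There
are two constructions. The first works at every tilt. The second needs a
large tilt, but it has only one well and it makes $\Theta$ arbitrarily
small.

\begin{thm}\label{thm:everytilt}
For every $f\ne0$ there is an even trigonometric polynomial $V$ with
$\Theta(V,f)<1$.
\end{thm}

\begin{thm}\label{thm:singlewell}
There is an absolute constant $C$ with the following property. For every
sufficiently large $f$ there is an even trigonometric polynomial $V$, with
$V'>0$ on $(0,1/2)$, such that
\[
  \Theta(V,f)\le C\sqrt{\frac{\log f}{f}} .
\]
\end{thm}

Theorem~\ref{thm:everytilt} follows from a factorization of $\Theta-1$ for
even landscapes with two wells and two barriers.

\begin{prop}\label{prop:factor}
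Let $0<y<1/2$. Let $a$ have unit masses at the points of $\pm y+\ZZ$. Let
$b$ have mass $b_0>0$ at each point of $\ZZ$ and mass $b_1>0$ at each point
of $1/2+\ZZ$. Put $\alpha=fy$ and $\beta=f(1/2-y)$. Then $\Theta(a,b,f)-1$
has the same sign as
\[
  (b_0\sinh\beta-b_1\sinh\alpha)\,
  (b_0\,\beta\cosh\beta-b_1\,\alpha\cosh\alpha).
\]
\end{prop}

\begin{proof}
Let $\gamma=\alpha+\beta=f/2$, and sum the geometric series in
Definition~\ref{defn:landscape}. Up to a constant factor, the values of $A$
on $(0,y)$, $(y,1-y)$ and $(1-y,1)$ are
\[
  e^\gamma\cosh\beta,\qquad\cosh\alpha,\qquad e^{-\gamma}\cosh\beta .
\]
Up to a constant factor, the values of $B$ on $(0,1/2)$ and $(1/2,1)$ are
$b_0+e^{-\gamma}b_1$ and $b_0+e^\gamma b_1$. Constant factors do not affect
\eqref{eq:stepTheta}. So we may take the values of $Q$ on $(0,y)$,
$(y,1/2)$, $(1/2,1-y)$ and $(1-y,1)$ to be
\begin{align*}
  Q_1&=(e^\gamma b_0+b_1)\cosh\beta, &
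  Q_2&=(b_0+e^{-\gamma}b_1)\cosh\alpha,\\
  Q_3&=(b_0+e^\gamma b_1)\cosh\alpha, &
  Q_4&=(e^{-\gamma}b_0+b_1)\cosh\beta .
\end{align*}
At the well $0$ the profile jumps from $Q_4$ to $Q_1$, and at the well $1/2$
it jumps from $Q_2$ to $Q_3$. The sizes $j_i$ and the midpoints $c_i$ of
these two jumps are
\begin{align*}
  j_0&=2b_0\sinh\gamma\cosh\beta, & c_0&=(b_0\cosh\gamma+b_1)\cosh\beta,\\
  j_1&=2b_1\sinh\gamma\cosh\alpha, & c_1&=(b_0+b_1\cosh\gamma)\cosh\alpha .
\end{align*}
Since $\av Q=(\alpha c_0+\beta c_1)/\gamma$, formula \eqref{eq:stepTheta}
gives
\[
  \av Q\,(\Theta-1)
  =\frac{j_0c_0+j_1c_1}{j_0+j_1}-\frac{\alpha c_0+\beta c_1}{\alpha+\beta}
  =\frac{(c_0-c_1)(\beta j_0-\alpha j_1)}{\gamma\,(j_0+j_1)} .
\]
Expanding $\cosh\alpha=\cosh(\gamma-\beta)$ in the coefficient of $b_0$, and
$\cosh\beta=\cosh(\gamma-\alpha)$ in the coefficient of $b_1$, we obtain
\[
  c_0-c_1=\sinh\gamma\,(b_0\sinh\beta-b_1\sinh\alpha).
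\]
Also $\beta j_0-\alpha j_1
=2\sinh\gamma\,(b_0\,\beta\cosh\beta-b_1\,\alpha\cosh\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everytilt}]
By \eqref{eq:reflect} we may assume that $f>0$. Take $y<1/4$ in
Proposition~\ref{prop:factor}, so that $\alpha<\beta$. The function
$(\tanh s)/s$ is strictly decreasing for $s>0$. Therefore we can choose
$b_0$ and $b_1$ with
\[
  \frac{\sinh\beta}{\sinh\alpha}<\frac{b_1}{b_0}
  <\frac{\beta\cosh\beta}{\alpha\cosh\alpha}.
\]
Then $\Theta(a,b,f)<1$. Both measures are even, so
Proposition~\ref{prop:limit} supplies $V$.
\end{proof}

For example, take $f=6\log2$, $y=1/6$ and $(b_0,b_1)=(1,3)$. Then
\[
  64\,(Q_1,Q_2,Q_3,Q_4)=(1496,110,2000,425),\qquad
  \Theta(a,b,f)=\frac{95957}{96209}<1 .
\]

The potential for Theorem~\ref{thm:singlewell} is a ramp followed by a
staircase. The ramp cancels the tilt, and keeps $\av P$ away from zero. The
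staircase carries most of the weight $I_+$, while $P$ is small on it.

\begin{proof}[Proof of Theorem~\ref{thm:singlewell}]
Throughout the proof $f$ is large. Put
\[
  n=\left\lfloor\frac f{16\log f}\right\rfloor-1,\qquad
  d=\frac1{4(n+1)},\qquad H=\frac{f^2}{\sqrt n} .
\]
Then $0<\log H\le2\log f\le fd/2$. Let $y_j=1/4+jd$, so that $y_0=1/4$ and
$y_{n+1}=1/2$. Let $V$ be the even periodic function given by
\[
  V(x)=\begin{cases}
    fx, & 0\le x\le1/4,\\
    f/4+j\log H, & y_j<x\le y_{j+1},\quad 0\le j\le n .
  \end{cases}
\]
It is nondecreasing on $[0,1/2]$. By Lemma~\ref{lem:smooth} it suffices to
prove that
\begin{equation}\label{eq:goal}
  \Theta(V,f)\le2880/\sqrt n .
\end{equation}

We begin with the increments of $U(x)=V(x)-fx$. Let $G=[0,1/4]+\ZZ$. The
function $U$ is constant on each component of $G$. Outside $G$ it decreases
at rate at least $f$, apart from upward jumps of size $\log H$ at the points
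of $\{y_1,\dots,y_n\}+\ZZ$. For $y<z$ let $\ell(y,z)$ be the length of
$[y,z]\setminus G$, and let $N$ be the number of upward jumps in $[y,z]$.
Then
\[
  U(z)-U(y)\le N\log H-f\ell(y,z).
\]
On each side of an upward jump there is an open interval of length $d$ which
is disjoint from $G$ and contains no other upward jump. So
$\ell(y,z)\ge(N-1)d$ in all cases, and $\ell(y,z)\ge Nd$ if $y$ or $z$ is in
$G$. Since $\log H\le fd/2$, it follows that
\begin{equation}\label{eq:increment}
  e^{U(z)-U(y)}\le\begin{cases}
    e^{-f\ell(y,z)/2}, & \text{if $y\in G$ or $z\in G$},\\
    He^{-f\ell(y,z)/2}, & \text{otherwise}.
  \end{cases}
\end{equation}

Next consider
\[
  E_+(x)=\int_{-\infty}^xe^{-f\ell(y,x)/2}\,dy,\qquad
  E_-(x)=\int_x^\infty e^{-f\ell(x,z)/2}\,dz .
\]
In either integral the complement of $G$ contributes exactly $2/f$. The set
$G$ contributes at most $\frac14e^{-fr/2}/(1-e^{-3f/8})$, where $r\ge0$ is
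the distance from $x$ to $G$ in the direction of integration. Hence
$E_\pm\le1$. If $x\notin G$, then $r\ge3/8$ in one of the two directions,
and so $E_+(x)E_-(x)\le3/f$.

For $x\in G$, \eqref{eq:increment} gives $I_\pm(x)\le E_\pm(x)\le1$, and
thus $P(x)I_+(x)\le1$. For $x\notin G$ it gives
\[
  P(x)=\iint_{y<x<z}e^{U(z)-U(y)}\,dy\,dz
  \le E_+(x)E_-(x)+H\left(\frac2f\right)^2
  \le\frac3f+\frac4{\sqrt n}\le\frac7{\sqrt n}.
\]
Therefore
\begin{equation}\label{eq:upper}
  \av{PI_+}\le\frac14+\frac7{\sqrt n}\av{I_+}.
\end{equation}

Lastly we need two lower bounds. Since $U=0$ on $[0,1/4]$, we have
$P(x)\ge x(1/4-x)$ there. Hence $\av P\ge1/384$. In the double integral
$\av{I_+}=\int_0^1\int_{-\infty}^xe^{U(x)-U(y)}\,dy\,dx$, keep only the
regions $y_{j-1}<y<y_j<x<y_{j+1}$ for $1\le j\le n$. On them the integrand
is $He^{-f(x-y)}$, so
\[
  \av{I_+}\ge nH\left(\frac{1-e^{-fd}}f\right)^2\ge\frac{\sqrt n}2 .
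\]
Now \eqref{eq:quotient} and \eqref{eq:upper} give
$\Theta(V,f)\le384\,(1/2+7)/\sqrt n$, which is \eqref{eq:goal}.
\end{proof}

According to Conjecture~\ref{conj:2}, an asymmetric potential with a single
well has $\Theta<1$ for only one direction of the tilt. A small deformation
of the last example shows that this is not so.

\begin{cor}\label{cor:conj2}
Let $\delta>0$. There are a tilt $f>0$ and a real analytic potential $V$,
which is not symmetric and has a single minimum and a single maximum in each
period, with $w\ne1/2$, such that
\[
  \Theta(V,f)<\delta\qquad\text{and}\qquad\Theta(V,-f)<\delta .
\]
In particular Conjecture~\ref{conj:2} is false.
\end{cor}

\begin{proof}
Take $V_0$ and $f$ from Theorem~\ref{thm:singlewell} with
$\Theta(V_0,f)<\delta$. By \eqref{eq:reflect} also $\Theta(V_0,-f)<\delta$.
For $0<\epsilon<1/(2\pi)$, the map $\psi(x)=x+\epsilon(1-\cos2\pi x)$ is an
increasing diffeomorphism with $\psi(x+1)=\psi(x)+1$. It satisfies
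$\psi(0)=0$ and $\psi(1/2)\ne1/2$. So modulo $\ZZ$ the only critical points
of $V=V_0\circ\psi$ are a minimum at $0$ and a maximum at
$w=\psi^{-1}(1/2)\ne1/2$. A reflection of $\RR/\ZZ$ preserving $V$ would fix
both points, which is impossible. For small $\epsilon$ the two inequalities
persist, by Lemma~\ref{lem:smooth} and \eqref{eq:reflect}.
\end{proof}

\begin{remark}
These results agree with the expansions in \cite[Sec.~5]{SA}. Those show
that a fixed nonconstant symmetric potential has $\Theta>1$ when $f>0$ is
small enough or large enough. In Theorems~\ref{thm:everytilt} and
\ref{thm:singlewell} the potential depends on $f$.
\end{remark}

\section{Sinusoidal potentials}
\label{sec:sine}

In this section we prove the inequality of Conjecture~\ref{conj:1} for
potentials which have both symmetries of the sine and satisfy a concavity
condition.

\begin{defn}\label{defn:sinelike}
A nonconstant smooth periodic function $V$ is \emph{of sine type} if
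\[
  V(-x)=-V(x),\qquad V(1/2-x)=V(x),
\]
and $V'$ is concave on $[-1/4,1/4]$.
\end{defn}

For $h>0$ the function $h\sin2\pi x$ is of sine type. Translating $V$, or
adding a constant to it, does not change $\Theta$. So the next theorem
covers every nonconstant sinusoid.

\begin{thm}\label{thm:sine}
If $V$ is of sine type, then $\Theta(V,f)>1$ for all $f\ne0$.
\end{thm}

The proof compares the points $x$ and $1/2-x$, which lie at the same height
on opposite sides of a barrier. For a function $g$ write $g^*(x)=g(1/2-x)$.
We need two lemmas.

\begin{lem}\label{lem:shape}
Let $V$ be of sine type, let $0\le t\le1/2$, and put
\[
  \sigma(x,t)=\frac{V(x+t)+V(x-t)}2-V(x),\qquad
  \tau(x,t)=\frac{V(x+t)-V(x-t)}2 .
\]
For $0\le x\le1/4$, both $\sigma$ and $\tau$ are nonincreasing in $x$, and
$\sigma\le0\le\tau$.
\end{lem}

\begin{proof}
The function $u=V'$ is even and satisfies $u^*=-u$. Being even and concave
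on $[-1/4,1/4]$, it is nonincreasing on $[0,1/4]$, and hence on $[0,1/2]$.
So $u(y)$ is a nonincreasing function of $\|y\|$. By \eqref{eq:dist},
\[
  2\,\partial_x\tau=u(x+t)-u(x-t)\le0 .
\]

Let $T(y)=\max(t-\|y-x\|,0)$. Taylor's formula and $(u'')^*=-u''$ give
\[
  2\,\partial_x\sigma=\int_{-1/4}^{3/4}T(y)u''(y)\,dy
  =\int_{-1/4}^{1/4}\bigl(T(y)-T^*(y)\bigr)u''(y)\,dy .
\]
For $|y|\le1/4$, apply \eqref{eq:dist} to $1/4-x$ and $1/4-y$. It gives
$\|y-x\|\le\|1/2-y-x\|$, so $T(y)\ge T^*(y)$. As $u''(y)\le0$, we get
$\partial_x\sigma\le0$.

The signs follow from $\sigma(0,t)=0$ and $\tau(1/4,t)=0$.
\end{proof}

\begin{lem}\label{lem:mono}
Let $V$ be of sine type and $f>0$. On $[0,1/4]$ the following hold.
\begin{enumerate}
\item $I_-\ge I_-^*$ and $P\ge P^*$, with strict inequalities at $x=0$.
\item $I_-+I_-^*$ is nonincreasing.
\item $P+P^*$ is nonincreasing.
\end{enumerate}
\end{lem}

\begin{proof}
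Let $k(t)=e^{-ft}/(1-e^{-f})$. By periodicity,
\[
  I_-(x)=\int_0^1k(t)e^{V(x+t)-V(x)}\,dt,\qquad
  I_+(x)=\int_0^1k(t)e^{V(x)-V(x-t)}\,dt .
\]
Replace $t$ by $1-t$ on $[1/2,1]$, and use $V(x\pm t)-V(x)=\sigma\pm\tau$.
This gives
\[
  I_\mp(x)=\int_0^{1/2}e^{\pm\sigma}
  \bigl(k(t)e^{\tau}+k(1-t)e^{-\tau}\bigr)\,dt .
\]
Replacing $x$ by $1/2-x$ fixes $\sigma$ and changes the sign of $\tau$. Put
\[
  p(t)=2\bigl(k(t)+k(1-t)\bigr),\qquad q(t)=2\bigl(k(t)-k(1-t)\bigr),
\]
which are positive for $0<t<1/2$. Then
\begin{equation}\label{eq:evenodd}
  I_\mp-I_\mp^*=\int_0^{1/2}q(t)e^{\pm\sigma}\sinh\tau\,dt,\qquad
  I_-+I_-^*=\int_0^{1/2}p(t)e^{\sigma}\cosh\tau\,dt .
\end{equation}

Now we apply Lemma~\ref{lem:shape}. The first formula in
\eqref{eq:evenodd} shows that $I_\pm\ge I_\pm^*$. This is strict at $x=0$,
because $\tau(0,t)=V(t)$ does not vanish identically. Since $P=I_+I_-$, we
have (1). In the second formula $e^\sigma$ and $\cosh\tau$ are positive and
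nonincreasing in $x$, which proves (2). For (3), by \eqref{eq:basic} and
\eqref{eq:evenodd},
\[
  (P+P^*)'=(I_--I_-^*)-(I_+-I_+^*)
  =2\int_0^{1/2}q(t)\sinh\sigma\,\sinh\tau\,dt\le0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Since $V(-x)=V(x+1/2)$, by \eqref{eq:reflect} we may assume that $f>0$. Let
$R=P-\av P$. By \eqref{eq:quotient} we must show that $\av{RI_-}>0$.

Because $V$ is odd, $I_-(-x)=I_+(x)$, and so $R$ is even. Using
$I_+=I_--R'$ we find
\[
  \av{RI_-}=\int_0^{1/2}R\,(I_-+I_+)\,dx
  =\frac{R(0)^2-R(1/2)^2}2+2\int_0^{1/2}RI_-\,dx .
\]
Folding the last integral at $1/4$ turns this into
\begin{align*}
  \av{RI_-}&=\frac12\,(P-P^*)(0)\cdot(R+R^*)(0)
  +\int_0^{1/4}(R+R^*)(I_-+I_-^*)\,dx\\
  &\quad+\int_0^{1/4}(P-P^*)(I_--I_-^*)\,dx .
\end{align*}

We treat the three terms with Lemma~\ref{lem:mono}. The function $R+R^*$ is
nonincreasing on $[0,1/4]$, and its integral there is $\av R/2=0$. So
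$(R+R^*)(0)\ge0$, and the first term is nonnegative. The second term is
nonnegative by Chebyshev's integral inequality, since both factors are
nonincreasing and the first has mean zero. In the third term the integrand
is continuous, nonnegative, and positive at $0$. Hence $\av{RI_-}>0$.
\end{proof}

\begin{remark}
For $h,N>0$ the potential $h\int_0^x\tanh(N\cos2\pi y)\,dy$ is of sine type.
Letting $N\to\infty$ and using Lemma~\ref{lem:smooth}, we obtain
$\Theta\ge1$ for the symmetric triangular potential, at every height and
every tilt.
\end{remark}

\section{Open problems}
\label{sec:open}

Let $\Phi_{\mathrm{sym}}(f)$ be the infimum of $\Theta(V,f)$ over the
symmetric potentials. Theorems~\ref{thm:range} and \ref{thm:everytilt} show
that $\Phi(f)\le\Phi_{\mathrm{sym}}(f)<1$ for all $f>0$. With
Theorem~\ref{thm:singlewell} they give
$\Phi_{\mathrm{sym}}(f)=f^{-1/2+o(1)}$ as $f\to\infty$. We have not found
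its exact value.

\begin{problem}
Determine $\Phi_{\mathrm{sym}}(f)$.
\end{problem}

The counterexamples with a single well use a large tilt.

\begin{problem}
For which $f>0$ does $\Theta(V,f)\ge1$ hold for every even $V$ which is
monotone on $[0,1/2]$? Is the logarithm in Theorem~\ref{thm:singlewell}
necessary?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:sine} remain true if the concavity of $V'$ in
Definition~\ref{defn:sinelike} is weakened to the concavity of $V$ on
$[0,1/2]$?
\end{problem}

\end{document}
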